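\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal{A}} \newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}} \newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}} \newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\CC{\mathbb{C}} \newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}} \newcommand\ZZ{\mathbb{Z}}
\newcommand\fH{\mathfrak{H}}
\newcommand\Abar{\overline{\cA}} \newcommand\Mbar{\overline{\cM}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

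\title[Level structures and the top Hodge class]{Level structures and the top Hodge class in the Chow rings of $\cA_g$ and $\cM_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be any algebraic cycle on the moduli space of principally polarized abelian varieties of dimension $g$ with level structure. We prove that the rational equivalence class of $\lambda_g\cdot\overline\alpha$ on a toroidal compactification is fixed by all deck transformations, and that the Hecke correspondences defined by $\Sp_{2g}(\QQ)$ act on it through their degrees. Hence the entire rational Chow ring, modulo the annihilator of $\lambda_g$, does not depend on the level. For moduli of pointed curves we prove the same independence of the level, with $\lambda_g\lambda_{g-1}$ in place of $\lambda_g$. Both results hold in every genus. They follow from a support theorem: $\lambda_g$ is supported on the part of the boundary where one prescribed torsion point is a vanishing cycle.
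\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Mumford \cite{Mum}, intersection theory on the moduli spaces $\cM_g$ of curves and $\cA_g$ of principally polarized abelian varieties has asked how much of the Chow ring is controlled by the tautological classes. In small genus they control all of it. The rational Chow ring of $\cM_g$ is tautological for $g\leq 9$ (\cite{Mum}, \cite{Fab1}, \cite{Iza}, \cite{PenVak}, \cite{CanLar}), and so is that of $\cA_g$ for $g\leq 3$ (\cite{vdG1}). In genus $3$ there are also integral and almost integral refinements, due to Pernice \cite{Per} and Bishop \cite{Bis}. These computations rely on explicit parametrizations, which do not exist in general. Non-tautological cycles appear on $\cM_{12}$ and on $\cA_6$ (\cite{vZ}, \cite{COP}). Adding a level structure has a similar effect in any fixed genus: the resulting spaces are eventually of general type, and their Chow groups are infinite-dimensional.

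One construction applies to every cycle in every genus. The top Hodge class $\lambda_g$ vanishes on the boundary of a toroidal compactification of $\cA_g$. A class $\alpha$ on the interior therefore determines a class $\lambda_g\cdot\overline\alpha$ on the compactification, where $\overline\alpha$ is any extension. Canning, Molcho, Oprea and Pandharipande \cite{CMOP} use the intersection numbers of this class to define a projection onto the tautological ring, which Iribar L\'opez \cite{IL} has computed for Noether--Lefschetz cycles. On $\cM_g$ the same role is played by $\lambda_g\lambda_{g-1}$, the class that defines Faber's pairing (\cite{Fab2}; see also \cite{Pix}).

The aim of this paper is to study the rational equivalence class of these products, for arbitrary cycles and in arbitrary genus. Write $\Abar_g(N)$ and $\Mbar_{g,n}(N)$ for the compactified moduli spaces with level $N\geq 3$. With rational coefficients, we prove the following.
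\begin{itemize}
\item For every $\alpha\in\CH^*(\Abar_g(N))$ and every $\gamma\in\Sp_{2g}(\ZZ/N)$, we have
$$\lambda_g\cdot\gamma^*\alpha=\lambda_g\cdot\alpha\quad\text{in }\CH^*(\Abar_g(N)).$$
The Chow ring modulo the annihilator of $\lambda_g$ is the same for all congruence subgroups of $\Sp_{2g}(\QQ)$, and the corresponding Hecke correspondences act on it by their degrees (Theorems \ref{theo:deck} and \ref{theo:main}).
\item For every $\alpha\in\CH_*(\Mbar_{g,n}(N))$ and every $\gamma\in\Sp_{2g}(\ZZ/N)$, we have
$$\lambda_g\lambda_{g-1}\cap\gamma_*\alpha=\lambda_g\lambda_{g-1}\cap\alpha\quad\text{in }\CH_*(\Mbar_{g,n}(N))$$
(Theorem \ref{theo:curves}).
\end{itemize}
Both identities hold at the level of correspondences. Statements of this kind in cohomology can be approached through automorphic forms or, for curves, through the homology of Torelli groups (see \cite{Gai}). Passing from cohomology to rational equivalence on varieties of general type would require the conjectures of Bloch and Beilinson. Our proofs are unconditional and use no cohomological input.

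The results reduce every level to level one. They determine the quotient rings completely, at all levels, for abelian varieties with $g\leq3$ and for curves with $g\leq9$. We do not determine the level one quotients in higher genus.

The key step is a vanishing theorem for $\lambda_g$ which is valid for any degenerating family of abelian varieties (Theorem \ref{theo:support}). The idea of comparing the zero section with other torsion sections goes back to Sullivan \cite{Sul}, and it underlies the construction of Siegel units and Eisenstein classes (see \cite{Fal}, \cite{KinRos}). That $\lambda_g$ is supported on the whole boundary is due to van der Geer \cite{vdG2}, and Ekedahl and van der Geer \cite{EkvdG} found a representing cycle over the locus of toric rank at most one. The new point is to confine the support, along strata of every rank, to a locus where a prescribed transvection acts trivially on cycles. Treating one transvection at a time is also the starting point of Gaifullin's work \cite{Gai}.

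\subsection*{Outline of the paper}

Section \ref{sec:1} collects what we need about semiabelian schemes and toroidal compactifications, and explains the strategy.

In Section \ref{sec:2}, we enlarge a semiabelian scheme so that the whole group of $N$-torsion points acts on it, and we deduce the support theorem.

Sections \ref{sec:3} and \ref{sec:4} describe the action of a transvection on this support, for abelian varieties and for curves respectively.

Finally, Section \ref{sec:5} passes to the limit over all levels. The outcome is Theorem \ref{theo:main}, which we then apply to Hecke translates of subvarieties.

\section{Preliminaries and strategy}\label{sec:1}

We work over $\CC$. Schemes are separated and of finite type over $\CC$, or over the residue field when they are fibers. Chow groups have rational coefficients.

Fix integers $g\geq1$ and $N\geq3$. Let $H=\ZZ^{2g}$ with its standard symplectic form $\langle-,-\rangle$, and set
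$$V:=H/NH,\qquad G:=\Sp(V).$$
For $x$ in $H$ or in $V$, we denote by $t_x$ the transvection $y\mapsto y+\langle x,y\rangle x$. The transvections generate $G$.

\subsection*{Semiabelian schemes with level structure}

\begin{definition}
A \emph{family with level structure} over a normal variety $S$ is a semiabelian scheme $\cG\to S$ of relative dimension $g$ which is a principally polarized abelian scheme over a dense open subset, together with a symplectic isomorphism $V\simeq\cG[N]$ over that subset.
\end{definition}

We denote by $\lambda_i$ the $i$-th Chern class of $(\Lie\cG)^\vee$. It acts on $\CH_*(Y)$ for every $S$-scheme $Y$. The \emph{toric rank} of a point $s\in S$ is the dimension of the maximal torus of $\cG_s$.

The subscheme $\cG[N]$ is closed in $\cG$, and it is \'etale and separated over $S$. Since $S$ is normal, each of its connected components is irreducible and birational to $S$, and hence maps to $S$ by an open immersion. Thus
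$$\cG[N]=\bigsqcup_{y\in V}\sigma_y(S_y),$$
where $S_y\subset S$ is open and $\sigma_y\colon S_y\to\cG$ extends the torsion section labelled by $y$. Each $\sigma_y(S_y)$ is closed in $\cG$. We have $S_y\cap S_{y'}\subset S_{y+y'}$, and $\sigma_y+\sigma_{y'}=\sigma_{y+y'}$ on this intersection.

\begin{definition}
For $s\in S$, we set $V_s:=\{y\in V: s\in S_y\}$. Its orthogonal $L_s:=V_s^\perp$ is the group of \emph{vanishing cycles} at $s$. For $x\in V$, we define the closed subset
$$\partial_xS:=\{s\in S: x\in L_s\}=S\setminus\bigcup_{\langle x,y\rangle\neq0}S_y.$$
\end{definition}

The group $L_s$ is the reduction modulo $N$ of the usual lattice of vanishing cycles. It is free over $\ZZ/N$, of rank equal to the toric rank of $s$. In particular, for $x\neq0$ every point of $\partial_xS$ has positive toric rank.

The next lemma is well known; compare \cite{CMOP}.

\begin{lemma}\label{lem:rank}
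Let $Y$ be an $S$-scheme all of whose points have toric rank at least $r$. Then $\lambda_i$ acts as zero on $\CH_*(Y)$ for $i>g-r$.
\end{lemma}

\begin{proof}
It is enough to prove that $\lambda_i\cap[Z]=0$ for every subvariety $Z\subset Y$. We may replace $Z$ by a finite cover, so we assume that it is normal. By Proposition I.2.9 of \cite{FalCha}, the maximal torus of the generic fiber extends to a closed subtorus of $\cG_Z$. This torus splits over a finite \'etale cover of $Z$. On that cover $\Lie\cG$ has a trivial subbundle of rank at least $r$, so its Chern classes vanish in degrees above $g-r$.
\end{proof}

\subsection*{Toroidal compactifications}

Let $\fH_g$ be the Siegel upper half space, let $\Gamma(N)\subset\Sp(H)$ be the principal congruence subgroup, and let $\cA_g(N)=\Gamma(N)\backslash\fH_g$. We fix a smooth projective toroidal compactification $\Abar_g(N)$ defined by an $\Sp(H)$-invariant collection of fans. It carries a family with level structure, whose toric rank is positive exactly on the boundary. The group $G$ acts on $\Abar_g(N)$ and preserves the classes $\lambda_i$.

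Given a primitive isotropic sublattice $L\subset H$, let $U_L\subset\Sp(H)$ be the subgroup of elements that restrict to the identity on $L^\perp$. It is a free abelian group, and it contains $t_x$ for every $x\in L$. In additive notation we have $U_L\cap\Gamma(N)=NU_L$. We consider the algebraic torus
$$T_L:=(U_L\otimes\CC)/NU_L.$$
The following description is part of the construction of $\Abar_g(N)$; see Chapter III of \cite{AMRT} and Sections IV.5 and IV.6 of \cite{FalCha}.

\begin{proposition}\label{prop:strata}
The variety $\Abar_g(N)$ has a finite stratification such that, for every stratum $Z$, there is a primitive isotropic sublattice $L\subset H$ with the following properties:
\begin{enumerate}[\upshape(1)]
\item $L_s=L/NL$ for every $s\in Z$;
\item $Z$ is the total space of an algebraic torsor under a quotient of $T_L$;
\item the group $U_L$ preserves $Z$, and acts on it through the homomorphism $U_L\to T_L$.
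\end{enumerate}
\end{proposition}

\subsection*{Strategy of the proof}

Since $G$ is generated by transvections, it suffices to show that each $t_x$ fixes each class $\lambda_g\cap\alpha$. We first prove that this class comes from $\partial_x$, and then that $t_x$ acts trivially on the Chow groups of $\partial_x$. Each step amounts to the vanishing of an eigenspace in a Chow group, and such a vanishing can be checked piece by piece.

If a finite abelian group $A$ acts on a scheme $Y$ and $\chi\colon A\to\CC^*$ is a character, we denote by $\CH_*(Y)^\chi$ the $\chi$-eigenspace of $\CH_*(Y)\otimes\CC$.

\begin{lemma}\label{lem:devissage}
We have $\CH_*(Y)^\chi=0$ in each of the following situations:
\begin{enumerate}[\upshape(a)]
\item $Y$ has a finite stratification by $A$-stable subschemes $Z$ with $\CH_*(Z)^\chi=0$;
\item there is an $A$-invariant morphism $Y\to B$ such that $\CH_*(Y_b)^\chi=0$ for every point $b\in B$, closed or not.
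\end{enumerate}
\end{lemma}

\begin{proof}
Taking the $\chi$-eigenspace is an exact functor. Thus (a) follows from the localization sequence, by induction on the number of strata.

For (b), let $F_k\subset\CH_*(Y)$ be the span of the subvarieties whose image in $B$ has closure of dimension at most $k$. Suppose that $\dim\overline{\{b\}}=k$. Let $W\subset Y_b$ be a subvariety and let $f$ be a nonzero rational function on $W$. The divisor of $f$ on $\overline W$ differs from the closure of its divisor on $W$ by components lying over $\overline{\{b\}}\setminus\{b\}$. Therefore taking closures defines an equivariant surjection
$$\bigoplus_{\dim\overline{\{b\}}=k}\CH_*(Y_b)\longrightarrow F_k/F_{k-1}.$$
The filtration is finite, so the statement follows from exactness.
\end{proof}

\section{Description of the support of $\lambda_g$}\label{sec:2}

In this section $\cG\to S$ is an arbitrary family with level structure. We start with a single fiber.

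\begin{lemma}\label{lem:translation}
Let $P$ be a semiabelian variety over a field $K$ of characteristic zero, and let $a\in P(K)$ satisfy $Na=0$. Then translation by $a$ acts trivially on $\CH_*(P)$.
\end{lemma}

\begin{proof}
Base change along a finite extension of $K$ is injective on rational Chow groups. Hence we may assume that the maximal torus of $P$ is split. Let $q\colon P\to B$ be the abelian quotient. A torsor under a split torus is open in a vector bundle, so $q^*$ is surjective. As $q$ is compatible with translations, we are reduced to the case $P=B$.

On an abelian variety, $[N]^*$ is diagonalizable on rational Chow groups, and its eigenvalues are powers of $N$ (\cite{Bea}, \cite{DenMur}). In particular it is surjective. If $\tau_a$ is the translation, then $[N]\circ\tau_a=[N]$, so $\tau_a^*$ is the identity.
\end{proof}

The group $V$ does not act on $\cG$, because some torsion sections are not defined over the degenerate fibers. We remedy this by adding connected components to those fibers.

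\begin{proposition}\label{prop:enlargement}
There is a smooth separated $S$-scheme $\cN$ of finite type, containing $\cG$ as an open subscheme, with an action of $V$ over $S$ such that:
\begin{enumerate}[\upshape(1)]
\item the translates $e_y:=y\cdot e_0$ of the zero section $e_0$ of $\cG$ are pairwise disjoint;
\item for every $s\in S$, the fiber $\cN_s$ is a disjoint union of copies of $\cG_s$, and an element $v\in V_s$ acts on each copy as the translation by $\sigma_v(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take one copy $\cG\times\{y\}$ of $\cG$ for each $y\in V$. Glue the copies indexed by $y$ and $y'$ along their restrictions to the open set $S_{y-y'}$, by the rule
$$(a,y)\sim(a+\sigma_{y-y'},y').$$
The additivity of the sections $\sigma_y$ gives the cocycle condition. We obtain a smooth $S$-scheme $\cN$ of finite type, and we identify $\cG$ with $\cG\times\{0\}$.

The graph of the gluing map is
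$$\{(a,b)\in\cG\times_S\cG:\ b-a\in\sigma_{y-y'}(S_{y-y'})\}.$$
It is closed because $\sigma_{y-y'}(S_{y-y'})$ is closed in $\cG$. Hence $\cN$ is separated.

The formula $v\cdot(a,y)=(a,y+v)$ is compatible with the gluing and defines the action. The sections $e_y=(0,y)$ and $e_{y'}=(0,y')$ meet over $s$ only if $y-y'\in V_s$ and $\sigma_{y-y'}(s)=0$. This forces $y=y'$, which proves (1).

Over a point $s$, two copies coincide if their indices are congruent modulo $V_s$, and they are disjoint otherwise. For $v\in V_s$ we have $(a,y+v)\sim(a+\sigma_v(s),y)$. This proves (2).
\end{proof}

\begin{theorem}\label{theo:support}
Let $f\colon Y\to S$ be any morphism and let $x\in V$. For every $\alpha\in\CH_*(Y)$, the class $\lambda_g\cap\alpha$ belongs to the image of
$$\CH_*(f^{-1}(\partial_xS))\longrightarrow\CH_*(Y).$$
\end{theorem}

\begin{proof}
By the localization sequence, we may assume that $f(Y)$ is disjoint from $\partial_xS$. We then have to prove that $\lambda_g\cap\alpha=0$.

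Set $\cN_Y:=\cN\times_SY$ and consider the character
$$\chi\colon V\to\CC^*,\qquad\chi(y)=\exp\bigl(2\pi i\langle x,y\rangle/N\bigr).$$
We claim that $\CH_*(\cN_Y)^\chi=0$. Let $b$ be a point of $Y$ and let $s=f(b)$. Since $x\notin V_s^\perp$, there is $v\in V_s$ with $\chi(v)\neq1$. By Proposition \ref{prop:enlargement}(2) and Lemma \ref{lem:translation}, the element $v$ acts trivially on the Chow groups of the fiber of $\cN_Y$ over $b$. Their $\chi$-eigenspace is therefore zero, and the claim follows from Lemma \ref{lem:devissage}(b).

The sections $e_y\colon Y\to\cN_Y$ are regular closed immersions, because $\cN_Y\to Y$ is smooth and separated. The class
$$z:=\sum_{y\in V}\chi(y)^{-1}\,e_{y*}\alpha$$
lies in $\CH_*(\cN_Y)^\chi$, so it vanishes. We pull it back by the Gysin homomorphism of $e_0$. The terms with $y\neq0$ give zero by Proposition \ref{prop:enlargement}(1). The normal bundle of $e_0$ is $f^*\Lie\cG$, so the self-intersection formula gives
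$$0=e_0^!z=c_g(f^*\Lie\cG)\cap\alpha=(-1)^g\lambda_g\cap\alpha$$
in $\CH_*(Y)\otimes\CC$. Hence the same equality holds in $\CH_*(Y)$.
\end{proof}

\begin{remark}
For $g=1$, the theorem says that there is a meromorphic modular form of positive weight and level $N$ whose zeros and poles all lie at cusps where $x$ is a vanishing cycle. This is a classical consequence of the theory of modular units.
\end{remark}

\section{The action of $G$ on the Chow ring of $\Abar_g(N)$}\label{sec:3}

In this section we write $\partial_x$ for $\partial_x\Abar_g(N)$. We carry along an auxiliary scheme $T$, on which $G$ acts trivially.

\begin{proposition}\label{prop:transvection}
For every $x\in V$, the transvection $t_x$ preserves $\partial_x$ and acts trivially on $\CH_*(\partial_x\times T)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:strata}(1), the set $\partial_x$ is the union of the strata $Z$ whose lattice $L$ satisfies $x\in L/NL$. Fix such a stratum and lift $x$ to an element $\tilde x\in L$. Then $t_x$ is the reduction of $t_{\tilde x}\in U_L$. By Proposition \ref{prop:strata}(3), it preserves $Z$ and acts on it as a point of the torus $T_L$.

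An algebraic torus acts trivially on Chow groups. Indeed, it is generated by one-parameter subgroups, and the translates of a subvariety under such a subgroup form a family over an open subset of $\PP^1$. Thus $t_x$ acts trivially on $\CH_*(Z\times T)$.

We conclude by applying Lemma \ref{lem:devissage}(a) to every nontrivial character of the finite cyclic group generated by $t_x$.
\end{proof}

\begin{theorem}\label{theo:deck}
For every $\alpha\in\CH_*(\Abar_g(N)\times T)$ and every $\gamma\in G$, we have
$$\lambda_g\cap\gamma_*\alpha=\lambda_g\cap\alpha.$$
In particular, the graph of $\gamma$ and the diagonal of $\Abar_g(N)\times\Abar_g(N)$ become rationally equivalent after multiplication by $\lambda_g$.
\end{theorem}

\begin{proof}
Let $x\in V$. By Theorem \ref{theo:support}, the class $\lambda_g\cap\alpha$ is pushed forward from $\partial_x\times T$. By Proposition \ref{prop:transvection}, it is fixed by $t_x$. Since $x$ is arbitrary, it is fixed by $G$. Finally, $\gamma_*(\lambda_g\cap\alpha)=\lambda_g\cap\gamma_*\alpha$ because $\lambda_g$ is invariant. For the last assertion, take $T=\Abar_g(N)$ and let $\alpha$ be the diagonal.
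\end{proof}

Equivalently, $\lambda_g$ annihilates the summand of the Chow motive of $\Abar_g(N)$ cut out by any nontrivial irreducible representation of $G$.

\section{The action of $G$ on the Chow ring of $\Mbar_{g,n}(N)$}\label{sec:4}

Let $g\geq2$ and $n\geq0$. We denote by $\cM_{g,n}(N)$ the moduli space of smooth $n$-pointed curves with a symplectic level $N$ structure on the Jacobian, and by $\Mbar_{g,n}(N)$ the normalization of the stack $\Mbar_{g,n}$ in it. This is a normal projective variety (see \cite{Del}) with an action of $G$. The generalized Jacobian of the universal curve is a family with level structure, and its classes $\lambda_i$ are the usual Hodge classes.

The tori of Proposition \ref{prop:strata} are no longer available. In toric rank one, however, the transvection acts as the identity.

\begin{lemma}\label{lem:fixed}
Let $s$ be a closed point of $\partial_x\Mbar_{g,n}(N)$ of toric rank one. Then $t_x$ fixes $s$.
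\end{lemma}

\begin{proof}
The dual graph of the stable curve $C_s$ has first Betti number one. Thus the vanishing cycles of all its non-separating nodes have the same class $v\in V$ up to sign, and $v$ generates $L_s$. The stabilizer of $s$ in $G$ contains the local monodromy of the cover $\Mbar_{g,n}(N)\to\Mbar_{g,n}$ at $s$. By the Picard--Lefschetz formula, it contains $t_v$. Since $x\in L_s$, we can write $x=av$ with $a\in\ZZ$. Then $t_x=t_v^{a^2}$.
\end{proof}

\begin{theorem}\label{theo:curves}
For every scheme $T$, every $\alpha\in\CH_*(\Mbar_{g,n}(N)\times T)$ and every $\gamma\in G$, we have
$$\lambda_g\lambda_{g-1}\cap\gamma_*\alpha=\lambda_g\lambda_{g-1}\cap\alpha.$$
\end{theorem}

\begin{proof}
The Hodge classes are invariant. It therefore suffices to prove that $\lambda_g\lambda_{g-1}\cap\alpha$ is fixed by $t_x$ for every nonzero $x\in V$. By Theorem \ref{theo:support}, we can write
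$$\lambda_g\cap\alpha=\sum_im_i[Z_i],$$
where the $Z_i$ are subvarieties of $\partial_x\Mbar_{g,n}(N)\times T$. The generic point of each $Z_i$ has positive toric rank.

If this rank is at least two, the same holds at every point of $Z_i$ by semicontinuity. Then $\lambda_{g-1}\cap[Z_i]=0$ by Lemma \ref{lem:rank}. If the rank is one, Lemma \ref{lem:fixed} shows that $t_x$ fixes a dense set of points of $Z_i$. It then fixes $[Z_i]$, and hence also $\lambda_{g-1}\cap[Z_i]$.
\end{proof}

Recall from \cite{Fab2} that $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\Mbar_g$. Thus, for $\alpha\in\CH^*(\cM_g(N))$, the class $\lambda_g\lambda_{g-1}\cap\overline\alpha\in\CH_*(\Mbar_g(N))$ does not depend on the extension $\overline\alpha$. Let $\cJ_N$ be the kernel of this map, and let $\cJ\subset\CH^*(\cM_g)$ be the analogous kernel in level one. These are ideals. Indeed, $\Mbar_g(N)$ has finite quotient singularities by Abhyankar's lemma, so its rational Chow groups form a ring (\cite{Vis}).

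\begin{corollary}\label{cor:curves}
For every $g\geq2$ and $N\geq3$, pullback induces an isomorphism of rings
$$\CH^*(\cM_g)/\cJ\simeq\CH^*(\cM_g(N))/\cJ_N.$$
If $g\leq9$, both sides are isomorphic to the tautological ring $R^*(\cM_g)$.
\end{corollary}

\begin{proof}
Pullback identifies the Chow rings of $\cM_g$ and $\Mbar_g$ with the $G$-invariants in level $N$. Hence the map is injective. By Theorem \ref{theo:curves}, every class is congruent modulo $\cJ_N$ to its average over $G$, so the map is surjective.

For $g\leq9$ we have $\CH^*(\cM_g)=R^*(\cM_g)$ by \cite{Mum}, \cite{Fab1}, \cite{Iza}, \cite{PenVak} and \cite{CanLar}. In this range, Faber \cite{Fab2} verified that the pairing defined by $\lambda_g\lambda_{g-1}$ on $R^*(\cM_g)$ is perfect. Therefore $\cJ=0$.
\end{proof}

The same isomorphism holds for every intermediate cover of $\cM_g(N)\to\cM_g$. In particular, it holds for the moduli spaces of Prym curves and of even and odd spin curves.

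\begin{remark}
The factor $\lambda_{g-1}$ cannot be omitted from Theorem \ref{theo:curves} when $g\geq3$. Let $D\neq D'$ be two components of the preimage in $\Mbar_g(N)$ of the divisor of elliptic tails. They are conjugate under $G$. Set $\mu:=\lambda_g\lambda_{g-2}\lambda_{g-3}$. On $D$, this class is the product of $\lambda_1$ on the tail and $\lambda_{g-1}\lambda_{g-2}\lambda_{g-3}$ on the component of genus $g-1$. The second factor has nonzero degree on $\Mbar_{g-1}$ and vanishes on its boundary. The normal bundle of $D$ has negative degree when the node moves along that component. It follows that $\mu\cdot D\cdot D\neq0$, while $\mu\cdot D\cdot D'=0$. Hence $\lambda_g\cdot D\neq\lambda_g\cdot D'$.
\end{remark}

\section{Hecke correspondences and the Chow ring of $\cA_g$}\label{sec:5}

We return to abelian varieties and let the level vary. We call a smooth projective compactification $X$ of $\cA_g(N)$ \emph{good} if it maps to $\Abar_g(N)$ by a morphism which is an isomorphism over $\cA_g(N)$. By Lemma \ref{lem:rank}, the map
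$$\varepsilon_X\colon\CH^*(\cA_g(N))\longrightarrow\CH^{*+g}(X),\qquad\alpha\longmapsto\lambda_g\cdot\overline\alpha$$
is well defined. Its kernel is an ideal.

Let $\gamma\in\Sp_{2g}(\QQ)$, and choose $M\geq3$ such that $\gamma\Gamma(M)\gamma^{-1}\subset\Gamma(N)$. The action of $\gamma$ on $\fH_g$ induces a finite \'etale morphism
$$[\gamma]\colon\cA_g(M)\longrightarrow\cA_g(N).$$
The pullback of the universal abelian scheme along $[\gamma]$ is isogenous to the universal abelian scheme of $\cA_g(M)$.

\begin{lemma}\label{lem:ideal}
The ideal $\cI_N:=\ker\varepsilon_X$ does not depend on the good compactification $X$. Moreover, $\alpha\in\cI_N$ if and only if $[\gamma]^*\alpha\in\cI_M$.
\end{lemma}

\begin{proof}
Let $X'$ be a good compactification of $\cA_g(M)$ such that $[\gamma]$ extends to a morphism $f\colon X'\to X$. Every good compactification is dominated by one with this property.

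On $X'$ we have two semiabelian schemes, which are isogenous over the interior. The isogenies in both directions extend over $X'$ by Proposition I.2.7 of \cite{FalCha}. We may choose them so that their composite is multiplication by a nonzero integer, and then they induce isomorphisms of Lie algebras. Therefore $f^*\lambda_g=\lambda_g$, and
$$\varepsilon_{X'}([\gamma]^*\alpha)=f^*\varepsilon_X(\alpha).$$
The map $f^*$ is injective, because $f_*f^*$ is multiplication by $\deg f$. The first assertion is the case $\gamma=1$ and $M=N$, and the second follows.
\end{proof}

We now set
$$\cC:=\varinjlim_N\CH^*(\cA_g(N)),\qquad\cI:=\varinjlim_N\cI_N.$$
The maps $[\gamma]^*$ define an action of $\Sp_{2g}(\QQ)$ on the ring $\cC$, and Lemma \ref{lem:ideal} shows that the ideal $\cI$ is stable under it. For a congruence subgroup $\Gamma\subset\Sp_{2g}(\QQ)$, let $\cA_\Gamma:=\Gamma\backslash\fH_g$. Since our coefficients are rational, $\CH^*(\cA_\Gamma)$ is the ring of invariants $\cC^\Gamma$. We set $\cI_\Gamma:=\cI\cap\cC^\Gamma$. For $\Gamma=\Sp_{2g}(\ZZ)$, this is the kernel of the map $\CH^*(\cA_g)\to\CH^{*+g}(\Abar_g)$ given by $\lambda_g$.

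\begin{theorem}\label{theo:main}
For every $g\geq1$, the group $\Sp_{2g}(\QQ)$ acts trivially on $\cC/\cI$. Consequently:
\begin{enumerate}[\upshape(1)]
\item for every congruence subgroup $\Gamma\subset\Sp_{2g}(\QQ)$, there is a canonical isomorphism of rings
$$\CH^*(\cA_\Gamma)/\cI_\Gamma\simeq\CH^*(\cA_g)/\cI_{\Sp_{2g}(\ZZ)};$$
\item if $\mathbf T$ is the Hecke correspondence of $\cA_g(N)$, or of $\cA_g$, defined by an element of $\Sp_{2g}(\QQ)$, then
$$\lambda_g\cdot\overline{\mathbf T\alpha}=\deg(\mathbf T)\,\lambda_g\cdot\overline\alpha$$
in the Chow ring of the toroidal compactification, for every class $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{theo:deck}, applied at every level, the subgroup $\Sp_{2g}(\ZZ)$ acts trivially on $\cC/\cI$. The kernel of the action is thus a non-central normal subgroup of $\Sp_{2g}(\QQ)$, so it is the whole group.

For (1), the map $\cC^\Gamma/\cI_\Gamma\to\cC/\cI$ is injective by definition. Every element of $\cC$ has a finite $\Gamma$-orbit, and it is congruent modulo $\cI$ to the average of that orbit. The map is therefore surjective as well, and its target does not depend on $\Gamma$.

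For (2), the class $\mathbf T\alpha$, viewed in $\cC$, is a sum of $\deg(\mathbf T)$ translates of $\alpha$ by elements of $\Sp_{2g}(\QQ)$. Hence $\mathbf T\alpha-\deg(\mathbf T)\alpha\in\cI$.
\end{proof}

The theorem also controls the individual components of a Hecke translate. Let $Z\subset\cA_g(N)$ be an irreducible closed subvariety, and let $\widetilde Z$ be an irreducible analytic component of its preimage in $\fH_g$. For $\gamma\in\Sp_{2g}(\QQ)$, we denote by $Z^\gamma\subset\cA_g(N)$ the image of $\gamma\widetilde Z$.

\begin{corollary}\label{cor:translates}
For every $Z$ and $\gamma$, there is a rational number $c>0$ such that
$$\lambda_g\cdot[\overline{Z^\gamma}]=c\,\lambda_g\cdot[\overline Z]\quad\text{in }\CH^*(\Abar_g(N)).$$
\end{corollary}

\begin{proof}
Choose $M$ such that both $[1]$ and $[\gamma]$ are defined as maps $\cA_g(M)\to\cA_g(N)$. Let $W$ be the image of $\widetilde Z$ in $\cA_g(M)$. Then $[1]_*[W]$ and $[\gamma]_*[W]$ are positive multiples of $[Z]$ and $[Z^\gamma]$ respectively. Viewed in $\cC$, each of these pushforwards is a sum of translates of $[W]$. By Theorem \ref{theo:main}, both are positive multiples of $[W]$ modulo $\cI$.
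\end{proof}

For instance, fix $0<u<g$. The group $\Sp_{2g}(\QQ)$ is transitive on the symplectic subspaces of $\QQ^{2g}$ of dimension $2u$. Consider the Noether--Lefschetz loci of abelian varieties containing an abelian subvariety of dimension $u$, for all types of the induced polarization. After multiplication by $\lambda_g$, the classes of all their components lie on one line in the Chow group.

\begin{corollary}
Let $g\leq3$. For every congruence subgroup $\Gamma$, the ring $\CH^*(\cA_\Gamma)/\cI_\Gamma$ is the tautological ring of $\cA_g$. In particular, for every $N\geq3$,
$$\CH^*(\cA_3(N))/\cI_N\simeq\QQ[\lambda_1]/(\lambda_1^4),$$
and the product of $\lambda_3$ with any cycle on $\Abar_3(N)$ is rationally equivalent to a polynomial in the Hodge classes.
\end{corollary}

\begin{proof}
For $g\leq3$, the ring $\CH^*(\cA_g)$ is tautological, and for $g=3$ it equals $\QQ[\lambda_1]/(\lambda_1^4)$; see \cite{Mum} and \cite{vdG1}. The pairing defined by $\lambda_g$ on the tautological ring is perfect (\cite{vdG2}, \cite{CMOP}). Hence $\cI_{\Sp_{2g}(\ZZ)}=0$, and we conclude by Theorem \ref{theo:main}.
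\end{proof}

\begin{remark}
It is natural to ask whether $\cC/\cI$ is the tautological ring of $\cA_g$ for every $g$. By Theorem \ref{theo:main}, this is a question about level one only. The arguments above do not answer it for $g\geq4$.
\end{remark}

\end{document}
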